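\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cheap}{\mathsf{cheap}}

\title{Approximating the Multiclass Make-to-Stock Queue at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One machine makes $m$ products ahead of random demand. Each unit on the shelf, and each customer kept waiting, costs money at a product-dependent rate. What should the machine work on, and when should it stop? This is the multiclass make-to-stock queue, which has been studied since 1990 through heuristics, asymptotics, and structural results for two products.

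For Poisson demands and exponential production times with a common rate, we give a polynomial-time policy whose long-run average cost is within an absolute constant of optimal. This holds for any number of products, any demand rates and costs, and any load below one. For unequal production rates the factor is $O(\gamma)$, where $\gamma$ is the ratio of the fastest rate to the slowest. The proof also gives an explicit formula for the optimal cost up to these factors. Its main step uses flow duality to extract, from an arbitrary policy, an assignment of stock to time scales.
\end{abstract}

\section{Introduction}

We study a basic problem in production control: $m$ products compete for one machine. Demands for product $j$ arrive as a Poisson process of rate $\lambda_j$, independently of the other products, and a unit of $j$ takes an exponential time of rate $\mu_j$ to make. The machine may switch products or idle at any moment. The \emph{net inventory} $x_j(t)\in\mathbb Z$ rises by one with each unit made and falls by one with each demand. A unit in stock costs $h_j>0$ per unit time, and a backordered demand costs $b_j>0$ per unit time. We want a non-anticipating policy that minimizes
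\begin{equation}\label{eq:cost}
\cost:=\limsup_{T\to\infty}\frac1T\int_0^T\E\sum_{j=1}^m\big[h_jx_j^+(t)+b_jx_j^-(t)\big]\,dt .
\end{equation}
Let $\OPT$ be the infimum over all policies, including randomized and history-dependent ones. Write $\rho_j:=\lambda_j/\mu_j$ for the \emph{load} of product $j$. We assume that the \emph{slack} $s:=1-\sum_j\rho_j$ is positive.

If nothing may be stocked, the classical $c\mu$ rule is optimal: serve the waiting product with the largest $b_j\mu_j$. Allowing stock makes the problem much harder. Stock in one product protects the others, because it frees the machine when they need it. But it does so only as fast as that product's own customers arrive.

Zheng and Zipkin~\cite{ZZ} analyzed two identical products. Wein~\cite{Wein} solved a Brownian approximation for heavy traffic. Ha~\cite{Ha} showed that, for two products with equal production rates, an optimal policy is described by monotone switching curves, and de V\'ericourt, Karaesmen and Dallery~\cite{VKD} determined part of the optimal two-product policy explicitly. For many heterogeneous products the optimal policy is unknown, and dynamic programming faces an $m$-dimensional state space. Index and myopic heuristics~\cite{VW,PZ,Nino} perform well in experiments. To our knowledge, no efficiently computable policy was known to be within a constant factor of optimal on all instances, even for equal production rates.

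Is there such a policy? The first candidates fail: with first-come-first-served (FCFS) or static priorities, the ratio is unbounded already for two products (Section~\ref{sec:simple}).

\subsection{Our Results}

Our main result answers this question for equal production rates.

\begin{theorem}[Equal Rates]\label{thm:equal}
If $\mu_1=\dots=\mu_m$, there is a randomized policy of cost $O(1)\cdot\OPT$. The constant does not depend on $m$, on the slack, or on the $\lambda_j,h_j,b_j$. The policy's parameters, and each of its decisions, are computable in polynomial time.
\end{theorem}

This is the case $\gamma=1$ of the next theorem, where $\gamma:=\max_j\mu_j/\min_j\mu_j$.

\begin{theorem}[General Rates]\label{thm:general}
For arbitrary production rates, there is a polynomial-time policy of cost at most $\min\{2^{23}\gamma,\ 4/s\}\cdot\OPT$.
\end{theorem}

We have not tried to optimize the constant, and it is far too large to be a practical certificate. We also do not know whether an absolute constant is possible when $\gamma$ and $1/s$ are both unbounded.

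The bound of $O(\gamma)$ comes from comparing both sides with an explicit quantity $\Gamma$ (Definition~\ref{def:gamma}). It is a sum of $m$ single-product terms and $O(\log(1/s))$ further terms, one per time scale, each of which is found by sorting the products by a price.

\begin{theorem}[The Optimal Cost]\label{thm:estimate}
Every instance satisfies $\Gamma/4\le\OPT\le 2^{21}\gamma\,\Gamma$.
\end{theorem}

Two ideas drive the proofs. For the lower bound, we condition an arbitrary policy on a sequence of mild slowdowns of the machine. The resulting inequalities are the cut conditions of a flow problem, so the policy's average stock can be divided among time scales without double counting. For the upper bound, we use priority classes whose \emph{loads are fixed} while their \emph{composition changes with the state}. Each class can then be analyzed through one scalar workload.

\subsection{Other Related Work}

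The periodic-review analogue, in which products share a capacity in each period, goes back to Evans~\cite{Evans}. Glasserman~\cite{Glass} studies fixed splits of the capacity. Janakiraman, Nagarajan and Veeraraghavan~\cite{JNV} give balancing policies that are asymptotically optimal for high service levels and in heavy traffic. For a single capacitated product, Levi, Roundy, Shmoys and Truong~\cite{LRST} give a $2$-approximation under very general demand.

Several of our ingredients have precedents. Wein's solution~\cite{Wein} holds stock in the product with the least $h_j\mu_j$ and backorders the one with the least $b_j\mu_j$. Our policy makes a similar choice separately at every time scale. Queues with exogenous random priorities are analyzed by Master, Zhou and Bambos~\cite{MZB}. Conditioning on an atypical stretch of time is the usual route to large-deviation lower bounds; see Bertsimas and Paschalidis~\cite{BP} for large deviations in make-to-stock systems. Our workload estimate is an exponential drift argument in the manner of Hajek~\cite{Hajek}.

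\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines $\Gamma$ and records three facts. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:policy} gives the policy and its analysis. Section~\ref{sec:simple} examines simpler rules and proves the bound $4/s$. Running time and initial conditions are treated in Appendix~\ref{sec:loose}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Ticks and Work.}
Rescale time so that $\max_j\mu_j=1$, and call $w_j:=1/\mu_j\in[1,\gamma]$ the \emph{work} in a unit of $j$. Thus $\rho_j=\lambda_jw_j$. We realize production by uniformization. A Poisson clock \emph{ticks} at rate $1$. If the machine is working on $j$ at a tick, an independent coin completes the unit with probability $1/w_j$. So each tick completes at most one unit of work in expectation. A policy may choose any deterministic initial inventory; Appendix~\ref{sec:loose} shows that this freedom is immaterial.

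\paragraph{Scales and Prices.}
Let $R$ be the largest positive integer with $2^Rs\le1/16$, or $R=0$ if there is none. In either case $s>2^{-R-5}$. The \emph{scales} are $r=1,\dots,R$. Put $a_r:=2^{-r-5}$. For a price vector $p\in\R^m_+$, define
\[
\cheap_r(p):=\min\Big\{\sum_jp_j\alpha_j\ :\ 0\le\alpha_j\le\rho_j,\ \ \sum_j\alpha_j=a_r\Big\}.
\]
This is feasible, since $\sum_j\rho_j\ge31/32$ whenever there is a scale. Taking products in order of price gives a minimizer with at most one index satisfying $0<\alpha_j<\rho_j$.

\begin{definition}[The Estimate]\label{def:gamma}
For each scale $r$, let $H_r(0):=0$, and for integers $k\ge1$ let
\[
H_r(k):=\cheap_r\Big(\big(h_j(k4^r/w_j+1/\rho_j)\big)_j\Big).
\]
Let $G_r:=4^r\cheap_r\big((b_j/w_j)_j\big)$ and $q_j:=\min\{\rho_j,1/2\}$. Define
\[
\Gamma_0:=\sum_j\min_{\sigma\in\mathbb Z_{\ge0}}\big\{h_j\sigma+b_jq_j^{\sigma+1}\big\},\qquad
\Gamma_r:=\min_{k\in\mathbb Z_{\ge0}}\big\{H_r(k)+4^{-k}G_r\big\},\qquad
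\Gamma:=\sum_{r=0}^R\Gamma_r .
\]
\end{definition}

To see where these terms come from, take $\gamma=1$. Over a period of length $4^r$, the machine often falls about $2^r$ units behind. So orders making up a load of about $2^{-r}$ must wait for that long. Backordering them costs about $G_r$. Alternatively, we can hold enough stock to survive $k$ such periods in a row, at cost about $H_r(k)$, and backorder only with probability exponentially small in $k$. The term $1/\rho_j$ reflects that even a slow-selling product needs a whole unit of stock to be useful. Finally, $\Gamma_0$ accounts for the costs each product would incur with a machine to itself.

\subsection{Three Facts}

The first fact is the max-flow min-cut theorem for a bipartite network with source capacities $P_j$, arc capacities $c_jU_r$, and sink capacities $d_r$.

\begin{fact}[Supply and Demand]\label{fact:flow}
Let $I$ be finite, and let $P_j,c_j,U_r,d_r\ge0$ for $j\in[m]$ and $r\in I$. Suppose that
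\[
\sum_j\min\Big\{P_j,\ c_j\sum_{r\in A}U_r\Big\}\ge\sum_{r\in A}d_r\qquad\text{for all }A\subseteq I.
\]
Then there are $y_{jr}\in[0,c_jU_r]$ with $\sum_ry_{jr}\le P_j$ for all $j$ and $\sum_jy_{jr}=d_r$ for all $r$.
\end{fact}

\begin{fact}[Trimming]\label{fact:trim}
Let $c\in\R^m_+$ and $\varepsilon>0$. For each $r$ in a set of scales, let $0\le v^r\le c$ satisfy $\sum_jv^r_j\ge2\varepsilon2^{-r}$. Then there are vectors $0\le u^r\le v^r$ with $\sum_ju^r_j=\varepsilon2^{-r}$ and $\sum_ru^r\le c$.
\end{fact}

\begin{proof}
Process the scales in decreasing order. At scale $r$ we may take from coordinate $j$ any amount up to $\min\{v_j^r,\ c_j-\sum_{r'>r}u_j^{r'}\}\ge v_j^r-\sum_{r'>r}u_j^{r'}$. These limits sum to at least $2\varepsilon2^{-r}-\sum_{r'>r}\varepsilon2^{-r'}\ge\varepsilon2^{-r}$.
\end{proof}

\begin{fact}[Poisson Shortfall]\label{fact:poisson}
If $N$ is Poisson with a positive integer mean $\tau$, then $\Pr[N\le\tau]\ge1/2$ and $\E[N\mid N\le\tau]\le\tau-\sqrt\tau/e$.
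\end{fact}

\begin{proof}
The first bound is classical~\cite{Teicher}. For the second,
\[
\E[\tau-N\mid N\le\tau]\ge\E(\tau-N)^+=\tau\Pr[N=\tau]\ge\sqrt\tau/e,
\]
using $\tau!\le e\,\tau^{\tau+1/2}e^{-\tau}$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Every policy has $\cost\ge\Gamma/4$.
\end{theorem}

Fix a policy of finite cost. By a diagonal argument, there is a sequence of horizons $T\to\infty$ along which all of the following limits exist:
\[
S_j:=\lim\frac1T\int_0^T\E x_j^+\,dt,\qquad
B_j:=\lim\frac1T\int_0^T\E x_j^-\,dt,\qquad
\pi_j(n):=\lim\frac1T\int_0^T\Pr[x_j=n]\,dt .
\]
All limits in this section are along that sequence. Let $C:=\sum_j(h_jS_j+b_jB_j)\le\cost$. We show that $\Gamma_0\le2C$ and $\sum_{r\ge1}\Gamma_r\le2C$.

\begin{lemma}[Single Products]\label{lem:single}
For each $j$ we have $B_j\ge\frac12\rho_j^{\lfloor2S_j\rfloor+1}$. Hence $\Gamma_0\le2C$.
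\end{lemma}

\begin{proof}
The time averages of $\E|x_j|$ are bounded, so $\pi_j$ is a probability distribution. By Fatou's lemma, $\sum_nn^+\pi_j(n)\le S_j$ and $\sum_nn^-\pi_j(n)\le B_j$.

The number of steps of $x_j$ from $n+1$ to $n$ differs by at most one from the number of steps from $n$ to $n+1$. The former occur at rate $\lambda_j$ while $x_j=n+1$, and the latter at rate at most $\mu_j$ while $x_j=n$. Thus $\pi_j(n)\ge\rho_j\pi_j(n+1)$.

Let $\sigma:=\lfloor2S_j\rfloor$. Markov's inequality gives $\sum_{n\le\sigma}\pi_j(n)\ge1/2$, and so
\[
B_j\ge\sum_{n\le\sigma}\pi_j(n-\sigma-1)\ge\rho_j^{\sigma+1}/2 .
\]
Using this $\sigma$ in the definition of $\Gamma_0$ bounds its $j$th term by $2h_jS_j+2b_jB_j$.
\end{proof}

\subsection{Slowing the Machine Down}

The next lemma is our only other use of the dynamics. Suppose the machine is a little slow in $n$ consecutive periods. The missing work must come out of the initial stock or go into backorders. The first $i$ slowdowns have probability at least $2^{-i}$, so they can inflate the expected backorders by at most $2^i$. Define
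\[
c_j:=\rho_j\min\{1,S_j\}.
\]

\begin{lemma}[Slowdown Lemma]\label{lem:slow}
For any sequence of scales $r_1,\dots,r_n$, with $U:=\sum_i4^{r_i}$,
\begin{equation}\label{eq:slow}
\sum_j\min\{w_jS_j,\ c_jU\}+\sum_{i=1}^n\sum_j\min\{2^iw_jB_j,\ \rho_j4^{r_i}\}\ \ge\ \frac14\sum_{i=1}^n2^{r_i}.
\end{equation}
\end{lemma}

\begin{proof}
Draw $t_0$ uniformly from $[0,T-U]$, independently of everything else, and let $t_i:=t_{i-1}+4^{r_i}$. Then $\E x_j^+(t_0)\le S_j+o(1)$ and $\E x_j^-(t_i)\le B_j+o(1)$.

Let $\mathcal E_i$ be the event that $(t_{i-1},t_i]$ contains at most $4^{r_i}$ ticks, and let $\E'$ denote expectation conditioned on $\mathcal E:=\bigcap_i\mathcal E_i$. Let $D_{ji}$ be the demand for $j$ in $(t_{i-1},t_i]$. The events $\mathcal E_i$, the demands $D_{ji}$, and the vector $x(t_0)$ are mutually independent.

\emph{The machine falls behind.} Under $\E'$, the expected work demanded in period $i$ is $(1-s)4^{r_i}$. The completion coins are independent of the ticks, so by Fact~\ref{fact:poisson} the expected work completed is at most $4^{r_i}-2^{r_i}/e$. Since $2^{r_i}s\le1/16$,
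\begin{equation}\label{eq:behind}
\E'\sum_jw_j\big(x_j(t_0)-x_j(t_n)\big)\ge\sum_i2^{r_i}\Big(\frac1e-\frac1{16}\Big)\ge\frac14\sum_i2^{r_i}.
\end{equation}
We bound the left side from above, using
\[
x_j(t_0)-x_j(t_n)=\big[x_j^+(t_0)-x_j^+(t_n)\big]+\sum_i\big[x_j^-(t_i)-x_j^-(t_{i-1})\big].
\]

\emph{Stock.} Stock falls only through demand, so the first bracket is at most $\min\{x_j^+(t_0),\sum_iD_{ji}\}$. By independence, its conditional expectation is at most
\[
\min\big\{\E x_j^+(t_0),\ \Pr[x_j(t_0)\ge1]\,\lambda_jU\big\}\le\min\big\{S_j,\ \min\{1,S_j\}\lambda_jU\big\}+o(1).
\]

\emph{Backorders.} The $i$th bracket in the sum is at most $\min\{x_j^-(t_i),D_{ji}\}$, and $\E'D_{ji}=\lambda_j4^{r_i}$. The policy is non-anticipating, so conditioning on $\mathcal E_{i+1},\dots,\mathcal E_n$ does not affect $x(t_i)$. By Fact~\ref{fact:poisson},
\[
\E'x_j^-(t_i)=\E\big[x_j^-(t_i)\mid\mathcal E_1\cap\dots\cap\mathcal E_i\big]\le2^iB_j+o(1).
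\]
Multiply these bounds by $w_j$, substitute them in~\eqref{eq:behind}, and let $T\to\infty$.
\end{proof}

\subsection{Dividing the Cost among the Scales}

For each scale $r$, we locate the point at which backorders alone can absorb a slowdown. Let $\kappa_r$ be the least integer $k\ge0$ such that
\begin{equation}\label{eq:kappa}
\sum_j\min\{2^{k+1}w_jB_j,\ \rho_j4^r\}\ge2^r/8 .
\end{equation}
It exists because every $B_j$ is positive by Lemma~\ref{lem:single}. We will use $k=\kappa_r$ in the definition of $\Gamma_r$.

\begin{lemma}[Backorders]\label{lem:back}
$\sum_r4^{-\kappa_r}G_r\le2\sum_jb_jB_j$.
\end{lemma}

\begin{proof}
Fix $k$ and let $I:=\{r:\kappa_r=k\}$. For nonempty $A\subseteq I$, applying~\eqref{eq:kappa} to the largest scale of $A$ gives
\[
\sum_j\min\Big\{2^{k+1}w_jB_j,\ \rho_j\sum_{r\in A}4^r\Big\}\ge\frac{2^{\max A}}8\ge\sum_{r\in A}\frac{2^r}{16}.
\]
By Fact~\ref{fact:flow}, there are $y_{jr}\in[0,\rho_j4^r]$ with $\sum_jy_{jr}=2^r/16$ and $\sum_{r\in I}y_{jr}\le2^{k+1}w_jB_j$. The vector $(y_{jr}/(2\cdot4^r))_j$ is feasible for $\cheap_r$. Hence
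\[
\sum_{r\in I}G_r\le\frac12\sum_j\frac{b_j}{w_j}\sum_{r\in I}y_{jr}\le2^k\sum_jb_jB_j .
\]
Multiply by $4^{-k}$ and sum over $k\ge0$.
\end{proof}

\begin{lemma}[Stock]\label{lem:stock}
$\sum_rH_r(\kappa_r)\le2\sum_jh_jS_j$.
\end{lemma}

\begin{proof}
Let $I:=\{r:\kappa_r\ge1\}$ and $U_r:=\kappa_r4^r$. For nonempty $A\subseteq I$, apply Lemma~\ref{lem:slow} with
\[
n:=\max_{r\in A}\kappa_r,\qquad r_i:=\max\{r\in A:\kappa_r\ge i\}.
\]
Since $i-1<\kappa_{r_i}$, the $i$th backorder term in~\eqref{eq:slow} is less than $2^{r_i}/8$. Each $r\in A$ satisfies $\kappa_r\ge i$ for exactly $\kappa_r$ values of $i$. Therefore $\sum_i4^{r_i}\le\sum_{r\in A}U_r$ and $\sum_i2^{r_i}\ge\frac12\sum_{r\in A}\kappa_r2^r$. We conclude that
\[
\sum_j\min\Big\{w_jS_j,\ c_j\sum_{r\in A}U_r\Big\}\ge\frac18\sum_i2^{r_i}\ge\sum_{r\in A}\frac{\kappa_r2^r}{16}.
\]
Fact~\ref{fact:flow} now gives $y_{jr}\in[0,c_jU_r]$ with $\sum_ry_{jr}\le w_jS_j$ and $\sum_jy_{jr}=\kappa_r2^r/16$.

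The vector $v^r:=(y_{jr}/U_r)_j$ satisfies $v^r\le c$ and has total $2a_r$. By Fact~\ref{fact:trim}, there are $u^r\le v^r$ of total $a_r$ with $\sum_ru^r\le c$. Since $c_j\le\rho_j$, each $u^r$ is feasible for $\cheap_r$. Thus
\[
\sum_{r\in I}H_r(\kappa_r)\le\sum_jh_j\sum_{r\in I}\Big(\frac{u_j^rU_r}{w_j}+\frac{u_j^r}{\rho_j}\Big)\le\sum_jh_j\Big(S_j+\frac{c_j}{\rho_j}\Big)\le2\sum_jh_jS_j.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:back} and~\ref{lem:stock} give $\sum_{r\ge1}\Gamma_r\le2C$. Together with Lemma~\ref{lem:single}, this proves Theorem~\ref{thm:lower}.

\section{The Policy}\label{sec:policy}

We use a \emph{base-stock} policy. Product $j$ starts with $\sigma_j$ units, and each demand issues an \emph{order} for one replacement. So $x_j$ equals $\sigma_j$ minus the number of outstanding orders for $j$. Each order is assigned on arrival to one of the classes $0,1,\dots,R$. The machine gives preemptive priority to the lowest-numbered nonempty class, and serves each class in FCFS order. Let $Z_r$ be the sum of $w_j$ over the outstanding orders in classes $0,\dots,r$.

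\paragraph{Stock Levels.}
We set $\sigma_j:=\sum_{r=0}^R\sigma_{jr}$, with a separate reserve $\sigma_{jr}$ for each class. Let $\sigma_j^*$ attain the $j$th minimum in $\Gamma_0$, and put
\[
\varphi:=2^{-12}/\gamma,\qquad\sigma_{j0}:=\lceil1/\varphi\rceil\,\sigma_j^* .
\]
For a scale $r$, let $k_r$ attain $\Gamma_r$, and let $\beta^r$ attain the minimum in $G_r$. Put
\[
L_r:=2^{19}\gamma k_r4^r,\qquad M_r:=a_rL_r/2 .
\]
If $k_r=0$, set $\alpha^r:=0$. Otherwise, let $\alpha^r$ attain the minimum in $H_r(k_r)$ with at most one index satisfying $0<\alpha_j^r<\rho_j$. If that index has $\alpha_j^rL_r<w_j$, reset $\alpha_j^r$ to zero. This loses at most $\gamma/L_r\le a_r/4$, so
\begin{equation}\label{eq:alpha}
\sum_j\alpha_j^r\ge3a_r/4\qquad\text{if }k_r\ge1 .
\end{equation}
In both cases, let $\sigma_{jr}:=\lceil\alpha_j^rL_r/w_j\rceil$.

\paragraph{Assigning Orders.}
An order entering class $r\ge1$ is \emph{covered} if $Z_r<M_r$ just before it arrives, and \emph{exposed} otherwise. Product $j$ is \emph{full} in class $r$ if it has $\sigma_{jr}$ covered orders outstanding there. When a demand for product $i$ arrives, we do the following, using the state just before the arrival.

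\begin{enumerate}
\item For each scale $r$, form an offer $v^r\in\R^m_+$. If $Z_r<M_r$, it is $\alpha^r$ with the coordinates of the full products set to zero. Otherwise it is $\beta^r$.
\item Apply Fact~\ref{fact:trim}, with a fixed deterministic rule, to obtain vectors $u^r\le v^r$ such that $\sum_ju_j^r=2^{-r-8}$ and $\sum_ru_j^r\le\rho_j$ for all $j$.
\item Assign the order to class $r\ge1$ with probability $u_i^r/\rho_i$, and to class $0$ with the remaining probability.
\end{enumerate}

The vectors $u^r$ depend on the state but not on $i$. Full products are never offered while $Z_r<M_r$, so class $r$ never holds more than $\sigma_{jr}$ covered orders for $j$.

\subsection{Analysis}

We first check that Step 2 is always possible. Then we control the workloads $Z_r$, and finally we charge each class to its own term of $\Gamma$.

\begin{lemma}[Fixed Loads]\label{lem:loads}
In every reachable state, Step 2 is feasible. For $0\le r\le R$, work arrives to classes $0,\dots,r$ at total rate $1-\delta_r$, where $\delta_r\ge2^{-r-9}$ does not depend on the state.
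\end{lemma}

\begin{proof}
Every offer is at most $(\rho_j)_j$. So we need only show $\sum_jv_j^r\ge2\cdot2^{-r-8}=a_r/4$. This is clear for $\beta^r$. Suppose $Z_r<M_r$, which forces $k_r\ge1$. A full product $j$ contributes at least $w_j\sigma_{jr}\ge\alpha_j^rL_r$ to $Z_r$. Hence the full products have total $\alpha^r$-weight at most $Z_r/L_r<a_r/2$. By~\eqref{eq:alpha}, at least $a_r/4$ remains.

Class $r\ge1$ receives work at rate $\sum_j\lambda_j(u_j^r/\rho_j)w_j=2^{-r-8}$. Thus $\delta_r=s+\sum_{r<r'\le R}2^{-r'-8}$. This is at least $2^{-r-9}$ for $r<R$, and $\delta_R=s>2^{-R-5}$.
\end{proof}

Put $\theta_r:=2^{-r-11}/\gamma$, so that $\theta_r\gamma\le\delta_r/3$ and $\theta_0=2\varphi$.

\begin{lemma}[Workloads]\label{lem:work}
For $0\le r\le R$ and all $T>0$, we have $\frac1T\int_0^T\E e^{\theta_rZ_r(t)}\,dt\le2$.
\end{lemma}

\begin{proof}
Drop the index $r$, and let $\mathcal A$ be the generator of the system. In any state, orders for $j$ enter the classes in question at some rate $\ell_j/w_j$, where $\sum_j\ell_j=1-\delta$. We use $e^z\le1+z+z^2$ and $e^{-z}\le1-z+z^2/2$ for $z\in[0,1]$.

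If $Z>0$, the machine is working on one of these orders, say of work $w$. Then $\mathcal AZ=-\delta$, and
\[
\frac{\mathcal Ae^{\theta Z}}{e^{\theta Z}}=\sum_j\ell_j\frac{e^{\theta w_j}-1}{w_j}+\frac{e^{-\theta w}-1}{w}\le\theta\Big(-\delta+\frac32\theta\gamma\Big)\le-\frac{\theta\delta}2 .
\]
So $f:=e^{\theta Z}-\theta Z$ satisfies
\[
\mathcal Af\le\theta\delta\big(1-e^{\theta Z}/2\big).
\]
The same inequality holds when $Z=0$, since then
\[
\mathcal Af=\sum_j\ell_j\frac{e^{\theta w_j}-1-\theta w_j}{w_j}\le\theta^2\gamma\le\frac{\theta\delta}3 .
\]
Now apply Dynkin's formula on $[0,T]$. It is valid because $Z$ is at most $\gamma$ times the Poisson number of demands so far. Initially $f=1$, and always $f\ge1$. Hence the integral of $\E[1-e^{\theta Z}/2]$ over $[0,T]$ is nonnegative.
\end{proof}

Let $N_j$ be the number of outstanding class-$0$ orders for $j$, and let $X_{jr}$ be the number of outstanding exposed class-$r$ orders for $j$. Covered orders never outnumber their reserves, so
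\begin{equation}\label{eq:split}
x_j^+\le\sum_{r=0}^R\sigma_{jr},\qquad x_j^-\le(N_j-\sigma_{j0})^++\sum_{r=1}^RX_{jr}.
\end{equation}
For a process $Y$, write $\overline Y:=\sup_{T>0}\frac1T\int_0^T\E Y(t)\,dt$.

\begin{lemma}[The Deferred Classes]\label{lem:deferred}
For every scale $r$, we have $\sum_j\big(h_j\sigma_{jr}+b_j\overline{X_{jr}}\big)\le2^{21}\gamma\,\Gamma_r$.
\end{lemma}

\begin{proof}
We claim that $\sigma_{jr}\le2\alpha_j^r(L_r/w_j+1/\rho_j)$. If $\alpha_j^r=\rho_j$, rounding up adds at most $1=\alpha_j^r/\rho_j$. If $0<\alpha_j^r<\rho_j$, the quantity being rounded is at least $1$, so it at most doubles. If $\alpha_j^r=0$ there is nothing to prove. Therefore
\[
\sum_jh_j\sigma_{jr}\le2^{20}\gamma H_r(k_r).
\]

Next consider an order for $j$ that enters class $r$ when $Z_r=z$. Let $Y$ be the sum of the work of this order and of all outstanding orders that take precedence over it. Initially $Y=z+w_j\le z+\gamma$. Until the order is complete, $Y$ loses work at expected rate $1$, and by Lemma~\ref{lem:loads} it gains work at rate $1-\delta_{r-1}$. By optional stopping, the order's expected time in the system is at most
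\[
(z+\gamma)/\delta_{r-1}\le2^{r+8}(z+\gamma).
\]
Exposed orders for $j$ arrive at rate at most $(\beta_j^r/w_j)\mathbf 1[Z_r\ge M_r]$. Using $\theta_r\gamma\le1$ and $1+y\le2e^{y/2}$ for $y\ge0$, we get
\[
(z+\gamma)\mathbf 1[z\ge M_r]\le\frac{1+\theta_rz}{\theta_r}\,e^{\theta_r(z-M_r)/2}\le\frac2{\theta_r}\,e^{\theta_rz}\,4^{-k_r},
\]
where the last step uses $\theta_rM_r=4k_r$.

The integral of $X_{jr}$ over $[0,T]$ is at most the total time in the system of the exposed class-$r$ orders for $j$ issued by time $T$. So Lemma~\ref{lem:work} gives
\[
\overline{X_{jr}}\le\frac{\beta_j^r}{w_j}\cdot2^{r+8}\cdot\frac4{\theta_r}\cdot4^{-k_r}=2^{21}\gamma\,4^{r-k_r}\,\frac{\beta_j^r}{w_j}.
\]
Multiplying by $b_j$ and summing over $j$ gives $2^{21}\gamma\,4^{-k_r}G_r$.
\end{proof}

\begin{lemma}[The Top Class]\label{lem:top}
$\sum_j\big(h_j\sigma_{j0}+b_j\overline{(N_j-\sigma_{j0})^+}\big)\le2^{15}\gamma\,\Gamma_0$.
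\end{lemma}

\begin{proof}
Clearly $\sigma_{j0}\le2^{13}\gamma\sigma_j^*$. For a class-$0$ order for $j$, let $W$ be its time in the system. Let $V$ be the time from its arrival until $\sigma_{j0}$ further demands for $j$ have arrived. Call the order \emph{late} while it is outstanding and its age is at least $V$. All outstanding class-$0$ orders for $j$, except possibly the newest $\sigma_{j0}$, are late. So $(N_j-\sigma_{j0})^+$ is at most the number of late orders, and each order is late for time $(W-V)^+$.

Condition on the history at the order's arrival, and suppose it finds $Z_0=z$. Nothing overtakes a class-$0$ order, so $W$ is independent of $V$. Moreover $W$ is a sum of independent exponentials, whose means are at most $\gamma$ and add up to $z+w_j$. Since $(1-y)^{-1}\le e^{2y}$ on $[0,1/2]$,
\[
\E e^{\varphi W}\le e^{2\varphi(z+\gamma)}\le\tfrac32e^{\theta_0z}.
\]
Bernoulli's inequality gives $(1+\varphi/\lambda_j)^{1/\varphi}\ge1+1/\lambda_j\ge1/q_j$, because $\lambda_j\le\rho_j<1$. Hence
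\[
\E e^{-\varphi V}=(1+\varphi/\lambda_j)^{-\sigma_{j0}}\le q_j^{\sigma_j^*}.
\]
Now use $y^+\le e^{\varphi y}/\varphi$. These orders arrive at rate at most $\lambda_j\le2q_j$, so Lemma~\ref{lem:work} gives
\[
\overline{(N_j-\sigma_{j0})^+}\le2q_j\cdot\frac3\varphi\cdot q_j^{\sigma_j^*}\le2^{15}\gamma\,q_j^{\sigma_j^*+1}.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

Summing Lemmas~\ref{lem:deferred} and~\ref{lem:top} and using~\eqref{eq:split}, our policy has cost at most $2^{21}\gamma\,\Gamma$. By Theorem~\ref{thm:lower}, this is at most $2^{23}\gamma\cdot\OPT$. Together with the running-time bounds in Appendix~\ref{sec:loose}, this proves Theorems~\ref{thm:equal} and~\ref{thm:estimate}, and the first bound in Theorem~\ref{thm:general}.

\section{Simple Rules versus Dynamic Priorities}\label{sec:simple}

When the slack is large, no priority classes are needed and the production rates play no role. The next result completes the proof of Theorem~\ref{thm:general}, since we can run whichever policy has the better guarantee.

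\begin{proposition}[Moderate Load]
Give product $j$ the base stock $\lceil1/s\rceil\sigma_j^*$, and share the machine equally among all outstanding orders (equivalently, serve a uniformly random one at each tick). This policy has cost at most $(4/s)\,\OPT$.
\end{proposition}

\begin{proof}
The orders form a multiclass processor-sharing queue. By its product-form stationary law~\cite{Kelly}, the number $N$ of orders for $j$ satisfies $\Pr[N\ge n]=(1+s/\rho_j)^{-n}$. Using Bernoulli's inequality as before,
\[
\E\big(N-\lceil1/s\rceil\sigma_j^*\big)^+=\frac{\rho_j}s\,(1+s/\rho_j)^{-\lceil1/s\rceil\sigma_j^*}\le\frac2s\,q_j^{\sigma_j^*+1}.
\]
So the cost is at most $(2/s)\Gamma_0$, and $\Gamma_0\le2\,\OPT$ by Lemma~\ref{lem:single}.
\end{proof}

In heavy traffic the usual fixed disciplines do not suffice. The reason is already visible in Wein's analysis~\cite{Wein}: the best product to stock need not be the best one to backorder.

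\begin{proposition}[Fixed Disciplines]
For every $K$, there is a two-product instance with equal production rates on which every base-stock policy with FCFS or static preemptive priorities costs more than $K\cdot\OPT$.
\end{proposition}

\begin{proof}
Take $\mu_1=\mu_2=1$ and $\lambda_1=\lambda_2=(1-s)/2$, with $(h_1,b_1)=(1,e^\Lambda)$ and $(h_2,b_2)=(\Lambda,\Lambda)$. Fix $\Lambda\ge2$ and let $s\to0$.

We have $\Gamma_0=O(\Lambda)$. Choosing $k=\lceil\log_4\Lambda\rceil$, with product $1$ in $H_r(k)$ and product $2$ in $G_r$, gives $\Gamma_r=O(2^r\log\Lambda)$. By Theorem~\ref{thm:estimate}, $\limsup_{s\to0}s\cdot\OPT=O(\log\Lambda)$.

Under either discipline, the stationary total number of orders is geometric with ratio $1-s$. Under FCFS each order belongs to either product with probability $1/2$, independently. Under static priorities the preferred product has at most one order on average. In both cases, some product's order count, multiplied by $s$, converges in law to an exponential variable $Y$ with mean $u\ge1/2$. For either product,
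\[
\min_y\E\big[h_j(y-Y)^++b_j(Y-y)^+\big]=u\,h_j\ln(1+b_j/h_j)\ge\tfrac12\Lambda\ln2 .
\]
By Fatou's lemma, $\liminf_{s\to0}s\cdot\cost\ge\frac12\Lambda\ln2$, however the base stocks depend on $s$. Now take $\Lambda$ large.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BP} D. Bertsimas and I. Ch. Paschalidis. Probabilistic service level guarantees in make-to-stock manufacturing systems. \emph{Oper. Res.} 49(1), 2001.
\bibitem{VKD} F. de V\'ericourt, F. Karaesmen, and Y. Dallery. Dynamic scheduling in a make-to-stock system: A partial characterization of optimal policies. \emph{Oper. Res.} 48(5), 2000.
\bibitem{Evans} R. Evans. Inventory control of a multiproduct system with a limited production resource. \emph{Naval Res. Logist. Quart.} 14(2), 1967.
\bibitem{Glass} P. Glasserman. Allocating production capacity among multiple products. \emph{Oper. Res.} 44(5), 1996.
\bibitem{Ha} A. Y. Ha. Optimal dynamic scheduling policy for a make-to-stock production system. \emph{Oper. Res.} 45(1), 1997.
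\bibitem{Hajek} B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.} 14(3), 1982.
\bibitem{JNV} G. Janakiraman, M. Nagarajan, and S. Veeraraghavan. Simple policies for managing flexible capacity. \emph{Manuf. Serv. Oper. Manag.} 20(2), 2018.
\bibitem{Kelly} F. P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{LRST} R. Levi, R. O. Roundy, D. B. Shmoys, and V. A. Truong. Approximation algorithms for capacitated stochastic inventory control models. \emph{Oper. Res.} 56(5), 2008.
\bibitem{MZB} N. Master, Z. Zhou, and N. Bambos. An infinite dimensional model for a single server priority queue. arXiv:1609.07996, 2016.
\bibitem{Nino} J. Ni\~no-Mora. Restless bandit marginal productivity indices, diminishing returns, and optimal control of make-to-order/make-to-stock M/G/1 queues. \emph{Math. Oper. Res.} 31(1), 2006.
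\bibitem{PZ} A. Pe\~na Perez and P. Zipkin. Dynamic scheduling rules for a multiproduct make-to-stock queue. \emph{Oper. Res.} 45(6), 1997.
\bibitem{Teicher} H. Teicher. An inequality on Poisson probabilities. \emph{Ann. Math. Statist.} 26(1), 1955.
\bibitem{VW} M. H. Veatch and L. M. Wein. Scheduling a make-to-stock queue: Index policies and hedging points. \emph{Oper. Res.} 44(4), 1996.
\bibitem{Wein} L. M. Wein. Dynamic scheduling of a multiclass make-to-stock queue. \emph{Oper. Res.} 40(4), 1992.
\bibitem{ZZ} Y.-S. Zheng and P. Zipkin. A queueing model to analyze the value of centralized inventory information. \emph{Oper. Res.} 38(2), 1990.
\end{thebibliography}

\appendix
\section{Remaining Details}\label{sec:loose}

\subsection{Running Time}

Assume the data are rational. There are $R\le\log_2(1/s)$ scales, and each value of $\cheap_r$ takes one sort.

Since $q_j\le1/2$, the function $h_j\sigma+b_jq_j^{\sigma+1}$ is nondecreasing once $\sigma\ge\log_2(b_j/h_j)$. Similarly, let $k\ge1$ satisfy $4^k\ge\max_j(b_j/w_j)/\min_j(h_j/w_j)$. Then
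\[
H_r(k+1)-H_r(k)\ge a_r4^r\min_j(h_j/w_j)\ge4^{-k}G_r,
\]
so $H_r(k)+4^{-k}G_r$ is nondecreasing from that $k$ on. Thus every $\sigma_j^*$ and $k_r$ is found by trying polynomially many values.

While running, the policy keeps the class queues, the workloads $Z_r$, and the counts of covered orders. Assigning an order takes $O(m(R+1))$ arithmetic operations.

\subsection{The Initial Inventory}

The lower bound holds for every initial inventory. For the upper bounds, suppose we must start from some $x(0)\ne(\sigma_j)_j$. Begin with a warm-up phase: work on any product with $x_j<\sigma_j$ whenever there is one, idle otherwise, and end the phase when $x=(\sigma_j)_j$.

The initial surpluses are gone after a fixed number of demands for each product, which takes a time with finite moments of all orders. What remains is the busy period of a stable queue with Poisson arrivals and mixed exponential service times, started from a workload with finite moments. So the warm-up has finite expected length and finite expected total cost. It therefore does not increase the long-run average~\eqref{eq:cost}.

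\end{document}
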